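\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Wave stability for all speeds and delays]{Stability with asymptotic phase of delayed monostable waves for all speeds and delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every traveling wave of the KPP-Fisher delayed equation attracts, uniformly on left half-lines, all non-negative solutions with the same leading term at $-\infty$. The speed $c\geq2$, the delay $h$ and the size of the perturbation are arbitrary. This answers a question of Solar and Trofimchuk. For $c>2$ we find the optimal exponential rate. We also extend the formula for the asymptotic phase to critical waves, including those of Nicholson's equation, and prove convergence with Bramson's logarithmic shift for localized data. Finally, a non-critical KPP-Fisher wave $\phi$ is locally exponentially stable with a bounded weight if and only if $\phi(+\infty)=1$ and $h<\pi/2$.
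\end{abstract}

\maketitle

\section{Introduction: main results and applications}

It is known from several works (e.g. \cite{BS,MZZ,So,ST16,ST}) that a pulled traveling wave\footnote{The profile $\phi$ is positive and bounded, $\phi(-\infty)=0$ and $\liminf_{x\to+\infty}\phi(x)>0$. It may oscillate and need not converge at $+\infty$.} $u=\phi(x+ct)$ of the monostable equation
\begin{equation}\label{E}
u_t(t,x)=u_{xx}(t,x)+f(u(t,x),u(t-h,x)),\quad t>0,\ x\in\R,
\end{equation}
is selected by the behavior at $x=-\infty$ of the initial function\footnote{Throughout, $u_0$ is non-negative, bounded, continuous, and Lipschitz in $x$ uniformly in $s$. Solutions are non-negative and bounded on each strip $[0,T]\times\R$. This is automatic under {\bf (K)} below and for Nicholson's equation.} $u_0(s,x)$, $s\in[-h,0]$. The case $h=0$ is classical, so let $h>0$. We assume that the partial derivatives $f_1,f_2$ are locally Lipschitz on $\R_+^2$, and that $f(0,0)=0$, $f_2(0,0)\geq0$, $f_1(0,0)+f_2(0,0)>0$. The strictly convex function
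$$\chi(z)=z^2-cz+f_1(0,0)+f_2(0,0)e^{-zch}$$
has positive zeros $\lambda_1\leq\lambda_2$ exactly when $c$ is at least some $c_*>0$, and they coincide only for $c=c_*$. We consider waves normalized by
\begin{equation}\label{t}
\phi(x)\sim|x|^je^{\lambda_1x},\ x\to-\infty,\qquad j=0\ \mbox{ if } c>c_*,\quad j=1\ \mbox{ if } c=c_*.
\end{equation}
In the models named below, every wave satisfies (\ref{t}) after a translation \cite[Section 2.3]{ST19}.

Solar and Trofimchuk \cite{ST} studied initial functions such that
\begin{equation}\label{ECM}
\lim_{x\to-\infty}\frac{u_0(s,x)}{\phi(x+cs)}=A_0(s)\quad\mbox{uniformly in } s\in[-h,0].
\end{equation}
They found that the phase of the solution is governed by the problem\footnote{In the arXiv version of \cite{ST}, $q$ carries an additional factor $1/\lambda_1$. Substituting $A(t)e^{\lambda_1(x+ct)}$ in the linearized equation shows that this factor should be omitted.}
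\begin{equation}\label{A}
A'(t)=q(A(t-h)-A(t)),\quad A|_{[-h,0]}=A_0,\qquad q:=f_2(0,0)e^{-\lambda_1ch}.
\end{equation}
The non-zero characteristic roots of (\ref{A}) have negative real parts, the root $0$ is simple, and $A(t)+q\int_{t-h}^tA$ is constant. Hence $A(t)$ converges exponentially to
\begin{equation}\label{as}
A_\infty=\frac{A_0(0)+q\int_{-h}^0A_0(s)ds}{1+qh}.
\end{equation}
Convergence to the corresponding shift of $\phi$ is proved in \cite{ST} under two restrictions. First, the remainder in (\ref{ECM}) must be exponentially small. To state the second one, let $J$ be a closed interval containing the values of $u$ and $\phi$, and let $D,L_2$ satisfy
$$f(u_1,v_1)-f(u_2,v_1)\leq-D(u_1-u_2),\qquad|f(w,v_1)-f(w,v_2)|\leq L_2|v_1-v_2|$$
for $u_i,v_i\in J$, $u_1\geq u_2$, $0\leq w\leq\sup\phi$. The restriction is

\smallskip
\noindent{\bf (M1)} $\lambda^2-c\lambda-D+L_2e^{-\lambda ch}<0$ for some $\lambda>0$.
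\smallskip

\noindent It implies $\chi(\lambda)<0$ and so excludes critical waves. The KPP-Fisher delayed equation
\begin{equation}\label{KPP}
u_t(t,x)=u_{xx}(t,x)+u(t,x)(1-u(t-h,x))
\end{equation}
has a wave, unique up to translation, for all $c\geq2$ and all $h$ \cite{DN,HT14,ST19}. However, the stability theorems of \cite{BS,ST} give only the domain $c>c_\#(h)$, where $c_\#$ decreases from $2\sqrt2$ to $2$. Two questions were left open in \cite{ST}: a) does stability hold for all $c\geq2$ and all $h$? b) does it hold with the bounded weight $\min\{e^{\lambda x},1\}$?

We answer a) for the following class, for which $c_*=2$ and $q=0$.

\smallskip
\noindent{\bf (K)} $f(u,v)=u(1-n(v))$, where $n(0)=0$, and, for $v>0$, $n(v)$ is positive and non-decreasing while $n(v)/v$ is non-increasing.
\smallskip

\noindent It contains (\ref{KPP}) and the food-limited model $f=u(1-v)/(1+kv)$, $k>0$.

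\begin{theorem}\label{T1}
Assume {\bf (K)}, $c>2$, $\lambda\in(\lambda_1,\lambda_2)$ and
\begin{equation}\label{IC}
|u_0(0,x)-\phi(x)|+\phi(x)|u_0(s,x)-\phi(x+cs)|\leq Ke^{\lambda x},\quad(s,x)\in[-h,0]\times\R.
\end{equation}
Set $\gamma=-(\lambda-\lambda_1)\min\{\lambda_2-\lambda,c/2\}<0$. Then, with $C$ independent of $u_0$ and $K$,
\begin{equation}\label{conv}
|u(t,x-ct)-\phi(x)|\leq CKe^{\lambda x+\gamma t},\quad x\in\R,\ t\geq0.
\end{equation}
Moreover, for each $x_0\in\R$ there is $C'=C'(x_0,K)$ such that
\begin{equation}\label{opt}
|u(t,x-ct)-\phi(x)|\leq C'e^{\lambda x+\chi(\lambda)t},\quad x\leq x_0,\ t\geq0.
\end{equation}
The exponent $\chi(\lambda)=\lambda^2-c\lambda+1$ cannot be replaced by a smaller number.
\end{theorem}

Neither exponent depends on $h$. We have $\gamma=\chi(\lambda)$ whenever $\lambda\geq\sqrt{c^2/4-1}$. This covers every $\lambda$ if $c\leq4/\sqrt3$, and the best rate $1-c^2/4$ for every $c$.

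The difficulty is that the term $-u\,n(u(t-h,x))$ damps perturbations only if $u(t-h,x)$ is not too small compared with $u(t,x)$. We therefore prove, together with (\ref{conv}), that $e^{-\lambda_1x}u(t,x-ct)$ is almost decreasing in $x$. Both facts are contained in one inequality between the values of the solution at two points. Doubling of variables is a classical device for parabolic equations, see the survey \cite{An}.

The next theorem needs no remainder estimate and includes critical waves. Its third alternative is the limit form of {\bf (M1)}:

\smallskip
\noindent{\bf (M2)} $c=c_*$, $D=-f_1(0,0)$, $L_2=f_2(0,0)$, and $u$ is bounded.

\begin{theorem}\label{T2}
Assume {\bf (K)} with any $c\geq2$, or {\bf (M1)}, or {\bf (M2)}. Let (\ref{ECM}) hold with $A_\infty>0$, and set $a_*=\lambda_1^{-1}\ln A_\infty$. Then, for each $x_0\in\R$,
\begin{equation}\label{ratio}
\lim_{t\to+\infty}\ \sup_{x\leq x_0}\left|\frac{u(t,x-ct)}{\phi(x+a_*)}-1\right|=0.
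\end{equation}
\end{theorem}

For Nicholson's equation, $f=-u+pve^{-v}$ with $p>1$, solutions are bounded and we can take $D=1$, $L_2=p$. This gives the following conclusion.

\begin{cor}
For Nicholson's diffusive equation, (\ref{ECM}) with $A_\infty>0$ implies (\ref{ratio}) for all $p>1$, $h>0$ and $c\geq c_*$.
\end{cor}

Stability of critical non-monotone waves of this model was proved in \cite{MZZ,So} for perturbations in weighted spaces. Such perturbations do not change the leading term $|x|e^{\lambda_1x}$, so no phase shift appears there. For (\ref{KPP}) we obtain the answer to a).

\begin{cor}
For equation (\ref{KPP}), (\ref{ECM}) with $A_0(0)>0$ implies (\ref{ratio}) for all $h>0$, $c\geq2$. Suppose that $c>2$ and $|u_0(s,x)-\phi(x+cs+\alpha_0(s))|\leq Ke^{\lambda^*x}$, where $\alpha_0$ is bounded and $\lambda^*>\lambda_1$. Then, for each $\lambda\in(\lambda_1,\min\{\lambda^*,2\lambda_1,\lambda_2\})$,
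$$|u(t,x)-\phi(x+ct+\alpha_0(0))|\leq Ce^{\lambda(x+ct)}e^{\gamma t},\quad x\in\R,\ t\geq0.$$
\end{cor}

Indeed, in the second statement (\ref{IC}) holds for $u(t,x-\alpha_0(0))$.

Our tools also apply to data which vanish near $-\infty$.

\begin{theorem}\label{T3}
Assume {\bf (K)} and let $\phi$ be a wave with $c=2$. Suppose that $u_0(0,\cdot)\not\equiv0$ vanishes near $-\infty$. Then there is $a_\infty\in\R$ such that, for each $x_0\in\R$,
$$\lim_{t\to+\infty}\ \sup_{x\leq x_0}\left|u\left(t,x-2t+\tfrac32\ln t\right)-\phi(x+a_\infty)\right|=0.$$
\end{theorem}

For $h=0$ this is Bramson's theorem \cite{Br}. We take from \cite{HNRR,NRR} the idea of comparing the leading edge with a Dirichlet problem and then using a Liouville theorem. For the related equation with non-local competition, the logarithmic correction was obtained in \cite{BHR}. Our proof needs neither monotonicity of the semiflow nor global boundedness of $u$.

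Finally, consider question b). For large perturbations the answer is negative, since (\ref{IC}) allows $u_0$ to vanish near $+\infty$. So fix $\lambda\in(\lambda_1,\lambda_2)$ and set $w(x)=\min\{e^{\lambda x},1\}$. Call $\phi$ {\it $w$-stable} if there are $C,\kappa>0$ such that, for all small $\eps>0$,
$$|u_0(s,x)-\phi(x+cs)|\leq\eps w(x)\quad\mbox{implies}\quad|u(t,x-ct)-\phi(x)|\leq C\eps e^{-\kappa t}w(x).$$

\begin{theorem}\label{T4}
A wave of (\ref{KPP}) with $c>2$ is $w$-stable if and only if $\phi(+\infty)=1$ and $h<\pi/2$.
\end{theorem}

By \cite{HT15,ST19}, $\phi(+\infty)=1$ if $h\leq3/2$. Thus all non-critical waves are $w$-stable for $h\leq3/2$, and none is for $h\geq\pi/2$.

Two points are not settled here. The first is whether (\ref{opt}) holds on the whole line when $\lambda<\sqrt{c^2/4-1}$. The second is whether, for $h<\pi/2$, the weight $w$ can be used for all data separated from zero at $+\infty$. A positive answer to the latter would contain Wright's conjecture for $h<\pi/2$, whose proof \cite{BJ} is computer-assisted.

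\section{Proof of Theorem \ref{T1}}

The following notation is used in all proofs. Set $r=ch$, $\beta=c-2\lambda_1$, $\rho(x)=e^{\lambda_1(x-r)}$, $x_-=\max\{-x,0\}$ and
$$v(t,x)=u(t,x-ct),\quad V=e^{-\lambda_1x}v,\quad\Phi=e^{-\lambda_1x}\phi,\quad Z=V-\Phi.$$
For any function $W$, write
$$W_h(t,x)=W(t-h,x-r),\qquad\cL W=W_t-W_{xx}+\beta W_x+q(W-W_h).$$
Then $\cL e^{\sigma x}=-\chi(\lambda_1+\sigma)e^{\sigma x}$. The letter $C$ denotes a generic positive constant. All functions below grow at most exponentially in $x$ on strips, so the Phragm\'en-Lindel\"of principle applies to them.

Under {\bf (K)} we have $q=0$, $\beta=\lambda_2-\lambda_1$, $0\leq n'\leq n'(0)$, and both $V$ and $\Phi$ solve
\begin{equation}\label{V}
\cL V=V_t-V_{xx}+\beta V_x=-V\,n(\rho V_h).
\end{equation}

\begin{lemma}\label{L1}
Assume {\bf (K)} and $c\geq2$. Then $\Phi'<0$. Next, if $0\leq w_2\leq y_1$, $\delta\geq0$ and $0\leq y_2\leq y_1+\delta$, then for every $w_1$
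\begin{equation}\label{key}
w_2n(\rho y_2)-w_1n(\rho y_1)\leq n(\rho y_1)\left(\frac{w_2}{y_1}\delta-(w_1-w_2)\right),
\end{equation}
where $0/0:=0$. In particular, the left side is non-positive if $\delta=w_1-w_2$.
\end{lemma}
\begin{proof}
By (\ref{V}), $e^{-\beta x}\Phi'$ is strictly increasing. Since $\Phi>0$ and $\Phi(+\infty)=0$, it is negative. Inequality (\ref{key}) is trivial for $y_1=0$. Otherwise it follows from $n(\rho y_2)\leq n(\rho(y_1+\delta))\leq(1+\delta/y_1)n(\rho y_1)$.
\end{proof}

Set $\mu=\lambda-\lambda_1\in(0,\beta)$.

\begin{lemma}\label{L2}
Under the conditions of Theorem \ref{T1}, $|Z|\leq C_TKe^{\mu x}$ on $[0,T]\times\R$, where $C_T$ does not depend on $u_0$ and $K$.
\end{lemma}
\begin{proof}
We have $|Z(0,x)|\leq Ke^{\mu x}$ and
$$|\cL Z+n(\rho V_h)Z|=\Phi\,|n(\rho\Phi_h)-n(\rho V_h)|\leq n'(0)\rho\Phi|Z_h|.$$
For $t\in[0,h]$, (\ref{IC}) and the inequality $\Phi(x)\leq\Phi(x-ct)$ give
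$$\rho\Phi|Z_h|=\Phi(x)|u_0(t-h,x-ct)-\phi(x-r)|\leq Ke^{\mu(x-ct)}.$$
Comparison with $Ke^{Ct+\mu x}$ proves the claim for $T=h$. As $\rho\Phi$ is bounded, we can repeat this on $[h,2h]$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Step 1: the two-point inequality.} Fix $\nu\in(\mu,\beta)$ and set
$$\omega(t,x)=e^{\mu x+\gamma t},\qquad\Omega(t,s,x)=\omega(\min\{t,s+h\},x),\qquad P(x)=1+e^{\nu x}.$$
By the choice of $\gamma$ and $\nu$,
\begin{equation}\label{om}
\cL\omega\geq0,\qquad\omega(t-2h,x-r)\leq\omega(t,x),\qquad\cL P>0.
\end{equation}
We regard the wave as the solution at an additional isolated moment: $V(\infty,\cdot)=\Phi$, $\omega(\infty,\cdot)=0$, $\infty+\tau=\infty$. Fix $T>h$, $\eps>0$ and let $I=[0,T]\cup\{\infty\}$. By Lemma \ref{L2}, $V(s,-\infty)=1$ uniformly in $s\in I$. Let $Q\geq0$ be the least number such that
\begin{equation}\label{two}
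V(t,x)-V(s,y)\leq Q\,\Omega(t,s,x)+\eps P(x),\quad t,s\in I,\ x\in\R,\ -\infty\leq y\leq x.
\end{equation}
Since $\Phi$ decreases, the left side is at most $2C_TKe^{\mu x}$, and it is non-positive for $t=s=\infty$. So it is less than $\eps P(x)$ when $x$ lies outside a compact interval or $t=s=\infty$. Consequently $Q$ exists, and if $Q>0$ then equality holds in (\ref{two}) at some point $(t,s,x,y)$. Assume that $Q>0$ and fix such a point.

{\it Step 2: $\min\{t,s\}\leq h$.} Suppose that $t,s>h$, and set
$$B(\tau,\xi)=Q\,\Omega(t+\tau,s+\tau,\xi)+\eps P(\xi)=Qe^{\gamma\tau}\Omega(t,s,\xi)+\eps P(\xi).$$
Then $\cL B>0$ in the variables $(\tau,\xi)$.

Let $y<x$. For small $\tau\leq0$ and $\xi$ near $x$, we have $\Omega(t+\tau,s,\xi)\leq\Omega(t+\tau,s+\tau,\xi)$. Hence $V(t+\tau,\xi)-V(s,y)\leq B(\tau,\xi)$, with equality at $(0,x)$. This gives $\cL V(t,x)\geq\cL B(0,x)>0$, contrary to (\ref{V}).

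Let $y=x$, and set
$$w_1=V(t,x),\quad w_2=V(s,x),\quad y_1=V(t-h,x-r),\quad y_2=V(s-h,x-r).$$
Now $V(t+\tau,\xi)-V(s+\tau,\xi)\leq B(\tau,\xi)$ for small $\tau\leq0$, with equality at $(0,x)$. So
\begin{equation}\label{pos}
w_2n(\rho y_2)-w_1n(\rho y_1)\geq\cL B(0,x)>0.
\end{equation}
We use (\ref{two}) twice more. At the point $(t,t-h,x,x-r)$ it yields
$$w_1-y_1\leq Q\omega(t,x)+\eps P(x)\leq B(0,x)=w_1-w_2,$$
that is, $w_2\leq y_1$. At the point $(s-h,t-h,x-r,x-r)$ it yields
$$y_2-y_1\leq Q\omega(\min\{s-h,t\},x-r)+\eps P(x-r)\leq B(0,x)=w_1-w_2,$$
by (\ref{om}) and because $\min\{s-h,t\}\geq\min\{t,s+h\}-2h$. Thus (\ref{pos}) contradicts Lemma \ref{L1}.

{\it Step 3: proof of (\ref{conv}).} By Step 2, $\Omega(t,s,x)\geq\omega(2h,x)$. Set $T_0=2h+|\gamma|^{-1}\ln2$. For $\tau\in I$, consider the two numbers $V(\tau,x)-\Phi(x)$ and $\Phi(x)-V(\tau,y)$. If $\tau\leq T_0$, they do not exceed $C_{T_0}Ke^{\mu x}$. If $\tau>T_0$, they do not exceed $\frac12Q\omega(2h,x)+\eps P(x)$, by (\ref{two}). At most one of $t,s$ is larger than $T_0$, and so
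$$Q\omega(2h,x)+\eps P(x)\leq V(t,x)-V(s,y)\leq2C_{T_0}Ke^{\mu x}+\tfrac12Q\omega(2h,x)+\eps P(x).$$
Thus $Q\leq4e^{2|\gamma|h}C_{T_0}K$ for all $T$ and $\eps$. In (\ref{two}), take $y=x$ and either $s=\infty$ or $t=\infty$. Letting $\eps\to0$ and $T\to\infty$, we obtain (\ref{conv}).

{\it Step 4: proof of (\ref{opt}).} Only the case $\lambda_2-\lambda>c/2$ remains. Define $\theta\in(0,1)$ by $1+\theta=2(\lambda_2-\lambda)/c$, so that $(1+\theta)\gamma=\chi(\lambda)$. Let $\lambda'=(1+\theta)\lambda$, $\mu'=\lambda'-\lambda_1$. Since $\lambda<\lambda'\leq\lambda_2^2/(2c)<c/2$, we have $\chi(\lambda')<\chi(\lambda)$. For $Q,\eps>0$, the function
$$B=Qe^{\chi(\lambda)t}(e^{\mu x}+e^{\mu'x})+\eps P(x)$$
satisfies $\cL B>Q(\chi(\lambda)-\chi(\lambda'))e^{\mu'x+\chi(\lambda)t}$. Also $B_h\leq B$, because $|\chi(\lambda)|\leq\mu c$.

Take $Q$ so large that $|Z|<B$ for $t\in[0,h]$. By (\ref{conv}), $|Z|<\eps P$ for $x$ outside a compact interval. So if $|Z|<B$ ever fails, there is a first contact point, with $t>h$. If $Z=-B$ there, then $\cL B\leq Vn(\rho V_h)-\Phi n(\rho\Phi_h)\leq0$ by Lemma \ref{L1}, which is impossible. If $Z=B$, put $N=n(\rho\Phi_h)-n(\rho V_h)$. Then
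$$0<\cL B\leq\cL Z=\Phi N-Zn(\rho\Phi_h)+ZN.$$
Hence $N>0$ and $V_h<\Phi_h$. By {\bf (K)}, $N\leq n(\rho\Phi_h)|Z_h|/\Phi_h\leq n(\rho\Phi_h)Z/\Phi$. Also $N\leq C\min\{1,\rho|Z_h|\}\leq C(\rho|Z_h|)^\theta$. Therefore, by (\ref{conv}),
$$\cL B\leq ZN\leq CK^{1+\theta}e^{\mu'x+\chi(\lambda)t}.$$
This is false if $Q$ is large, independently of $\eps$. Letting $\eps\to0$, we get (\ref{opt}).

{\it Step 5: optimality.} Take $u_0(s,x)=\phi(x+cs)+\min\{e^{\lambda x},1\}$. By Lemma \ref{L2}, $U=e^{-\mu x}Z$ is bounded on strips. It solves $U_t=U_{xx}+(2\lambda-c)U_x+\chi(\lambda)U+g$, where, on each strip, $g$ is bounded and tends to $0$ uniformly as $x\to-\infty$. Since $U(0,-\infty)=1$, Duhamel's formula gives $U(t,-\infty)=e^{\chi(\lambda)t}$.
\end{proof}

Step 5 also applies to $c=2$, $\lambda\geq1$, where $\chi(\lambda)\geq0$. So Theorem \ref{T1} does not extend to the critical speed with any $\gamma<0$.

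\section{Proof of Theorem \ref{T2}}

We start with two lemmas about (\ref{V}). The first one replaces a global bound for $u$.

\begin{lemma}\label{L3}
Assume {\bf (K)}, $c=2$, and set $R=r+2$. There is $\eps_0>0$ such that, whenever $t_0>3h$ and $e^{x_0}V(t_0,x_0)\geq1$,
$$\max_\Pi V\geq(1+\eps_0)V(t_0,x_0),\qquad\Pi:=[t_0-3h,t_0]\times[x_0-R,x_0+R].$$
\end{lemma}
\begin{proof}
Put $U=V/V(t_0,x_0)$, $1+\eps=\max_\Pi U$ and $Y=1+\eps-U$. In $\Pi$ we have $Y\geq0$ and $Y_t-Y_{xx}=g:=Un(\rho V_h)\geq0$. Also $Y(t_0,x_0)=\eps$. The Dirichlet heat kernel $\Gamma$ of $[x_0-R,x_0+R]$ satisfies $\Gamma(\tau,x_0,y)\geq k(h)>0$ for $\tau\in[h,3h]$, $|y-x_0|\leq R-1$. Applying Duhamel's formula from each initial moment in $[t_0-3h,t_0-h]$, we get
$$\iint_{\Pi'}(Y+g)\leq C\eps,\qquad\Pi':=[t_0-3h,t_0-h]\times[x_0-R+1,x_0+R-1].$$
The rectangle $\Pi''=[t_0-2h,t_0-h]\times[x_0-1,x_0+1]$ and its translate by $(-h,-r)$ lie in $\Pi'$. At a point of $\Pi''$ where $Y,Y_h<1/2$, we have $U>1/2$ and $\rho V_h\geq e^{-1-r}/2$. Hence $Y+Y_h+g\geq\frac12\min\{1,n(e^{-1-r}/2)\}$ on $\Pi''$. Integration over $\Pi''$ gives a positive lower bound for $\eps$ that depends only on $h$ and $n$.
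\end{proof}

The second lemma is a Liouville theorem.

\begin{lemma}\label{L4}
Assume {\bf (K)} and $c\geq2$. Let $\cV$ be a set of solutions of (\ref{V}) on $\R^2$, invariant under time shifts and compact for locally uniform convergence. Suppose that $0\leq W\leq C(1+x_-)^j$ and that $W(t,x)/|x|^j$ tends to a constant $A>0$ as $x\to-\infty$, uniformly in $t$ and $W\in\cV$. Then $\cV$ has at most one element.
\end{lemma}
\begin{proof}
Each $W\in\cV$ is positive by the strong maximum principle. Set
$$m(x)=\inf\{W(0,y):\ y\leq x,\ W\in\cV\},\qquad d(x)=\max_{W\in\cV}W(0,x)-m(x).$$
These functions are continuous and $m$ is non-increasing. Moreover, $d\geq0$ is bounded on $\R_+$ and $d=o(|x|^j)$ at $-\infty$. It suffices to prove that $d\equiv0$.

Let $B\geq d$ be a positive $C^2$ function with $B(x)=d(x)$ at some $x$. Let $W_1$ realize the maximum in $d(x)$ and put $N=n(\rho(x)W_1(-h,x-r))$, so that $0<N\leq C(1+|x|)e^{\lambda_1x}$. We claim that
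\begin{equation}\label{touch}
\cL B(x)<N\,(B(x-r)-B(x)).
\end{equation}
First, suppose that $m(y)=m(x)$ for some $y<x$. Then $W_1(t,\xi)\leq m(x)+B(\xi)$ for $\xi\geq y$, with equality at $(0,x)$. So $\cL B(x)\leq-NW_1(0,x)\leq-NB(x)$, and (\ref{touch}) follows. Otherwise $m(x)=W_2(0,x)$ for some $W_2\in\cV$, and
$$W_2(0,x)<m(x-r)\leq W_1(-h,x-r),\qquad W_2(-h,x-r)\leq W_1(-h,x-r)+B(x-r).$$
Since $W_1-W_2\leq B$ with equality at $(0,x)$, we have $\cL B\leq\cL(W_1-W_2)$ there. Now (\ref{key}), with $\delta=B(x-r)$ and $w_2/y_1<1$, gives (\ref{touch}).

Suppose that $d\not\equiv0$. Take a $C^2$ function $\psi\geq0$ equal to $|x|+\ln|x|$ for $|x|\geq1$. For small $\eps>0$, $d-\eps\psi$ attains its maximum $S_\eps$ at some $x_\eps$, and $S_\eps$ is bounded below by a positive constant. By (\ref{touch}) with $B=S_\eps+\eps\psi$,
$$-\psi''(x_\eps)+\beta\psi'(x_\eps)<N(\psi(x_\eps-r)-\psi(x_\eps)).$$
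This excludes $x_\eps\geq1+r$. The points $x_\eps$ are also bounded below. For $j=0$ this is because $d(-\infty)=0$. For $j=1$ we have $\beta=0$, and if $x_\eps\leq-1$ the inequality gives $x_\eps^{-2}\leq C|x_\eps|e^{x_\eps}$. Letting $\eps\to0$, we see that $d$ attains a positive maximum. But (\ref{touch}) is false for the constant $B=\max d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Translating $u$, we may assume that $A_\infty=1$, $a_*=0$. Under {\bf (M1)} or {\bf (M2)}, we add and subtract $f(\phi,v_h)$ to get
$$Z_t-Z_{xx}+\beta Z_x=\alpha_1Z+\alpha_2Z_h,\qquad\alpha_1\leq\lambda_1^2-c\lambda_1-D,\quad|\alpha_2|\leq L_2e^{-\lambda_1r}.$$
With $\eta=\min\{1,v+v_h+\phi+\phi_h\}$, we also have $|\alpha_1+q|+|\alpha_2-q|\leq C\eta$ wherever $\eta<1$. Put
$$\cM B=B_t-B_{xx}+\beta B_x-\alpha_1B-|\alpha_2|B_h.$$
Wherever $|Z_h|\leq B_h$,
\begin{equation}\label{cp}
(\partial_t-\partial_x^2+\beta\partial_x-\alpha_1)(B\pm Z)\geq\cM B.
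\end{equation}
Arguing on successive strips of width $h$, we see that if $\cM B\geq0$, then the inequality $|Z|\leq B$ is preserved in time. The same is true on a left half-line if the inequality holds at the endpoint. This also applies to any pair $Y,B$ with $|\cL Y|\leq\cL B$.

{\it Step 1: bounds uniform in time.} We show that $V$ is locally bounded in $x$, uniformly in $t$, and that
\begin{equation}\label{bd}
V(t,x)\leq C(1+x_-)^j,\quad t\geq-h,
\end{equation}
for $x\leq0$. Under {\bf (K)} and {\bf (M2)} we obtain (\ref{bd}) for all $x$. By (\ref{ECM}), $V+|Z|\leq C_0(1+x_-)^j$ for $t\leq0$.

Under {\bf (K)} with $c>2$, (\ref{bd}) follows from $\cL V\leq0$. If $c=2$, the same inequality shows that $m(T)=\sup\{V(t,x):0\leq t\leq T,\ x\geq0\}$ is finite. Suppose that $m(T)>\max\{1,C_0,m(3h)\}$. Then $V\leq m(T)+C_0x_-$ for $t\leq T$. Lemma \ref{L3}, applied at points with $x\geq0$ where $V$ approaches $m(T)$, gives $(1+\eps_0)m(T)\leq m(T)+C_0R$. So $m(T)$ is bounded, and (\ref{bd}) follows.

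Under {\bf (M2)}, $Z$ is bounded for $x\geq0$. Moreover, $\alpha_1\leq-q$, $|\alpha_2|\leq q$ and $\cL x=\beta+qr=-\chi'(\lambda_1)=0$. Hence $\cM(1-x)\geq0$ for $x\leq0$, which gives (\ref{bd}).

Under {\bf (M1)}, let $\mu=\lambda-\lambda_1>0$, $0<\sigma<\min\{\mu,\lambda_1\}$ and $B^0=1+e^{\sigma(x+k)}+e^{\mu(x+k)}$. For some $\delta,C>0$ independent of $k$,
$$\cM B^0\geq\delta(B^0-1)-C\eta(1+e^{\sigma(x+k)}).$$
This is positive for $x+k\geq R_0$, with $R_0$ independent of $k$. For $x+k\leq R_0$, as long as $|Z|\leq2C_0B^0$, we have $\eta\leq Ce^{\lambda_1x}\leq Ce^{-\lambda_1k}e^{\sigma(x+k)}$. Fix $k$ so large that $\cM B^0>0$ in this case too. Suppose that $|Z|\leq C_0B^0$ up to a moment $T\geq0$. Since always $\cM B^0\geq-CB^0$, we get $|Z|\leq C_0B^0e^{C(t-T)}\leq2C_0B^0$ on a further time interval of fixed length. There $\cM B^0>0$, and so again $|Z|\leq C_0B^0$. Thus this bound holds for all $t$.

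{\it Step 2: the leading edge.} We claim that
\begin{equation}\label{tail}
V(t,x)/|x|^j-A(t)\to0\ \mbox{ as } x\to-\infty,\ \mbox{ uniformly in } t\geq0.
\end{equation}
Let $x\leq0$ and fix a small $\sigma>0$. By (\ref{bd}), $|\cL V|\leq Ce^{-\lambda_1x}(v+v_h)^2\leq Ce^{\sigma x}$. Next, $\cL A=0$. If $j=1$, then $\cL(|x|A)=qr(A(t)-A(t-h))=O(e^{-\delta t})$ for some $\delta>0$. Given $\eps>0$, set
$$B=\eps+Qe^{\sigma x}\ \ (j=0),\qquad B=\eps|x|+Q(3-e^{\sigma x}-e^{-\delta(t+h)})\ \ (j=1).$$
Then $\cL B\geq Q(|\chi(\lambda_1+\sigma)|e^{\sigma x}+j\delta e^{-\delta(t+h)})$. For large $Q$, the function $Y=V-A|x|^j$ satisfies $|\cL Y|\leq\cL B$. By (\ref{ECM}) and (\ref{bd}), it also satisfies $|Y|\leq B$ for $t\leq0$ and for $x=0$. Hence $|Y|\leq B$, which proves (\ref{tail}).

{\it Step 3: the limit set.} By Step 1 and interior parabolic estimates, the time shifts of $V$ are precompact. Let $\cV$ consist of $\Phi$ and all limits of $V(t_k+\cdot,\cdot)$ with $t_k\to+\infty$. It is a compact shift-invariant set of classical solutions on $\R^2$, and $W/|x|^j\to1$ at $-\infty$ uniformly on $\cV$. In view of (\ref{tail}), it remains to show that $\cV=\{\Phi\}$. Under {\bf (K)} this is Lemma \ref{L4}. In the other cases we use (\ref{cp}) for $Z=W-\Phi$, $W\in\cV$.

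Under {\bf (M1)}, set $B=B^0+e^{\mu'x}$ with $\mu'>\mu$ close to $\mu$. Then $\cM B>0$, and $|W-\Phi|/B\to0$ as $|x|\to\infty$, uniformly on $\cV$. If the supremum $S$ of this ratio over $\cV$ is positive, it is attained. Then one of the functions $SB\pm(W-\Phi)$ has a zero minimum, contrary to (\ref{cp}).

Under {\bf (M2)}, fix $x_1\in\R$, $\eps>0$. Let $S\geq0$ be the maximum of $|W(0,x)-\Phi(x)|-\eps(x_1-x)$ over $x\leq x_1$ and $W\in\cV$. Then $B=S+\eps(x_1-x)$ satisfies $\cM B\geq0$ for $x\leq x_1$. Suppose that the maximum is attained at some $x<x_1$. By (\ref{cp}) and the strong maximum principle, $|W-\Phi|=B$ for $t\leq0$, $x\leq x_1$. This is impossible, as $W-\Phi=o(|x|)$. So it is attained at $x_1$, and $S\leq Ce^{-\lambda_1x_1}$ because $u$ is bounded. Letting $\eps\to0$ and then $x_1\to+\infty$, we obtain $W=\Phi$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Here $\lambda_1=1$ and $\cL=\partial_t-\partial_x^2$. We may assume that $u_0(0,x)=0$ for $x\leq0$. Choose $a>1$ with $u_0(0,\cdot)\not\equiv0$ on $[0,a-1]$. The function $V(0,\cdot)$ is integrable and $n(\rho V_h)$ is bounded on strips. So $V$ is bounded, it is positive for $t>0$, and
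\begin{equation}\label{gauss}
C(t)^{-1}e^{-(x-a+1)^2/4t}\leq V(t,x)\leq C(t)e^{-x^2/4t},\quad x\leq0,\ t>0.
\end{equation}

{\it Step 1: barriers.} Set $\ell(t)=\frac32\ln t$, $z=\ell(t)-x$ and, for $k>2$, $b\in\{0,a\}$,
$$G_b=t^{-3/2}e^{-(x-b)^2/4t},\qquad Y_\pm=(1\mp t^{-1/4})z\pm\left(k-\frac1{1+z}\right).$$
For $Y=Y(t,z)$ we have
$$G_b^{-1}\cL(G_bY)=Y_t-Y_{zz}+t^{-1}\left[(z-\ell+b+\tfrac32)Y_z-Y\right].$$
Hence, for $z\geq0$ and all $t$ larger than a constant depending on $k$,
\begin{equation}\label{bar}
\pm G_b^{-1}\cL(G_bY_\pm)\geq\frac{z}{4t^{5/4}}+\frac2{(1+z)^3}-\frac{C_k\ln t}t\geq\frac1{(1+z)^3}.
\end{equation}
Indeed, $\frac14zt^{-5/4}+(1+z)^{-3}\geq\frac18t^{-15/16}$, as one sees by comparing $z$ with $t^{5/16}$.

{\it Step 2: upper bound.} Take $\eps_0,R$ from Lemma \ref{L3}. Choose $k$, and then $t_0$, so large that, for $t\geq t_0$, (\ref{bar}) holds and
$$(k-1)e^{-\ell^2/4t}\geq k-2,\qquad\Theta:=\left(1-\frac{3h}{t_0}\right)^{-3/2}\frac{k+R}{k-2}<1+\eps_0.$$
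Set $m(T)=\sup\{t^{3/2}V(t,x):\ t_0\leq t\leq T,\ z\leq0\}$. By (\ref{gauss}), there is $C_0>\max\{1,m(t_0+3h)\}$ such that $V\leq C_0G_0Y_+/(k-2)$ for $t=t_0$, $z\geq0$. The maximum principle gives
$$V\leq\max\{C_0,m(T)\}\,G_0Y_+/(k-2),\qquad t_0\leq t\leq T,\ z\geq0.$$
Suppose that $m(T)>C_0$. Apply Lemma \ref{L3} at points with $z\leq0$ where $t^{3/2}V$ approaches $m(T)$. At these points $t>t_0+3h$ and $e^xV\geq1$, and $z\leq R$ on the corresponding rectangles $\Pi$. We obtain $(1+\eps_0)m(T)\leq\Theta m(T)$, a contradiction. Thus, for all large $t$, $V\leq Ct^{-3/2}$ when $z\leq0$, and
\begin{equation}\label{up}
V\leq Ct^{-3/2}(1+z)e^{-x^2/4t},\qquad n(\rho V_h)\leq C(1+z)e^{-z},\qquad z\geq0.
\end{equation}

{\it Step 3: the first moment.} Set $I(t)=\int_{z>0}zV\,dx$. By (\ref{V}) and (\ref{up}),
$$I'(t)=V(t,\ell(t))+\frac3{2t}\int_{z>0}V\,dx-\int_{z>0}zVn(\rho V_h)\,dx=O(t^{-3/2}).$$
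So $I(t)$ has a finite limit $I_\infty$. To see that $I_\infty>0$, choose $z_0\geq1$ such that $2zn(\rho V_h)\leq(1+z)^{-3}$ for $z\geq z_0$ and large $t$. Take now $k=2z_0+1$. Then $Y_-\leq2z$, and $Y_-\leq0$ at $z=z_0$. By (\ref{bar}), $(\cL+n(\rho V_h))(G_aY_-)\leq0$ for $z\geq z_0$ and $t$ at least some $t_1$. By (\ref{gauss}), $V\geq\eps G_aY_-$ for $t=t_1$, $z\geq z_0$ and some $\eps>0$. This inequality persists for $t\geq t_1$. Therefore $I_\infty\geq\eps\int_0^\infty y^2e^{-y^2/4}dy>0$.

{\it Step 4: the leading edge.} Put $A=I_\infty/(2\sqrt\pi)$. We claim that, for $\theta\in(0,1/2)$,
\begin{equation}\label{le}
\limsup_{T\to\infty}|T^{3/2}V(T,\ell(T)-z)-Az|\leq C\theta z+C_\theta,\qquad z\geq0,
\end{equation}
with $C$ independent of $\theta$. Consider the domain $\theta T\leq t\leq T$, $\zeta:=\ell(\theta T)-x\geq0$. There $0\leq z-\zeta\leq\frac32|\ln\theta|$. Let $H(t,\zeta)$ solve the heat equation in this domain, with $H=0$ for $\zeta=0$ and $H=V$ for $t=\theta T$. By (\ref{up}), $V\leq C_\theta T^{-3/2}$ for $\zeta=0$, and $|\cL V|\leq C_\theta T^{-3/2}e^{-\zeta/2}$. Comparison with a multiple of $2-e^{-\zeta/2}$ gives $|V-H|\leq C_\theta T^{-3/2}$.

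With $\tau=(1-\theta)T$, the Dirichlet heat kernel of the half-line is
$$\frac{e^{-(\zeta^2+y^2)/4\tau}}{\sqrt{\pi\tau}}\sinh\frac{\zeta y}{2\tau}=\frac{\zeta y\,(1-E)}{2\sqrt\pi\,\tau^{3/2}},\qquad0\leq E\leq\frac{\zeta^2+y^2}{4\tau},$$
since $p\leq\sinh p\leq pe^p$ for $p\geq0$. By (\ref{up}), $\int_0^\infty y^3H(\theta T,y)dy\leq C\theta T$. Hence
$$T^{3/2}H(T,\zeta)=\frac\zeta{2\sqrt\pi}\left(I(\theta T)+O(\theta)+O(\zeta^2/T)\right).$$
This proves (\ref{le}) for $z\geq\frac32|\ln\theta|$. For smaller $z$ it follows from (\ref{up}).

{\it Step 5: conclusion.} The functions
$$W^T(t,x)=T^{3/2}V(T+t,\ell(T)+x)=e^{-x}v(T+t,\ell(T)+x)$$
solve (\ref{V}), because the equation for $v$ is invariant under translations. By Step 2 they are precompact, and their limits $W$ as $T\to\infty$ satisfy $0\leq W\leq C(1+x_-)$. The set of these limits is compact. It is shift-invariant because $\ell(T+t)-\ell(T)\to0$. By (\ref{le}), $W(t,x)/|x|\to A$ as $x\to-\infty$, uniformly on this set. Add the solution $e^{-x}\phi(x+\ln A)$ to the set and apply Lemma \ref{L4}. It follows that $v(T,\ell(T)+x)\to\phi(x+\ln A)$ locally uniformly. By (\ref{up}), both functions are at most $C(1+|x|)e^x$ for $x\leq0$. So the convergence is uniform on left half-lines. \qed

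\section{Proof of Theorem \ref{T4}}

{\it Necessity.} If two initial functions coincide for large $x$, then the difference of the solutions tends to $0$ as $x\to+\infty$, for each $t$. Indeed, on each strip it solves a linear delayed equation with bounded coefficients, so it is dominated by $Ce^{Ct-x}$.

Let $\phi$ be $w$-stable. Using a cut-off function, take $u_0=\phi(x+cs)$ for $x\leq0$ and $u_0=\phi(x+cs+\xi)$ for $x\geq1$, with small $\xi$. Then $\limsup_{x\to+\infty}|\phi(x+\xi)-\phi(x)|\leq Ce^{-\kappa t}$ for all $t$. So every limit of $\phi(\cdot+x_k)$, $x_k\to+\infty$, is a positive constant solution. This means that $\phi(+\infty)=1$.

Next, let $y_0\in C[-h,0]$, $|y_0|\leq1$. Using a cut-off placed far to the right, take $u_0=1+\eps y_0(s)$ for large $x$, with $|u_0-\phi(x+cs)|\leq2\eps w$. Then the solution of $y'(t)=-(1+y(t))y(t-h)$ with the initial function $\eps y_0$ satisfies $|y(t)|\leq2C\eps e^{-\kappa t}$. Divide by $\eps$ and let $\eps\to0$. We find that all solutions of $y'(t)=-y(t-h)$ decay exponentially. As is well known, this means that $h<\pi/2$.

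{\it Sufficiency.} The difference $p(t,x)=u(t,x)-\phi(x+ct)$ solves
$$p_t=p_{xx}-p(t-h,x)+g,\quad g=(1-\phi(x+ct-r))p+(1-\phi(x+ct)-p)\,p(t-h,x).$$
Let $S$ be the fundamental solution of the linear part. Then
$$p(t)=S(t)*p(0)+\int_0^tS(t-\tau)*\left[g(\tau)-{\bf 1}_{\{\tau<h\}}p(\tau-h)\right]d\tau.$$
By the Appendix, $\|S(t)\|_{L^1}\leq Ce^{-2\kappa t}$ for some $\kappa\in(0,|\gamma|]$. Set $H(t)=\sup_{-h\leq\tau\leq t}e^{\kappa\tau}\|p(\tau)\|_\infty$. Given $\eta>0$, choose $x_1$ with $|1-\phi|\leq\eta$ on $[x_1-r,+\infty)$. For $x+ct\leq x_1$, we estimate the linear terms of $g$ by (\ref{conv}) with $K=C\eps$. This gives $\|g(t)\|_\infty\leq e^{-\kappa t}(C_\eta\eps+C\eta H(t)+CH(t)^2)$, and therefore
$$H(t)\leq C'_\eta\eps+C'\eta H(t)+C'H(t)^2.$$
Take $\eta=1/(2C')$. As $H$ is continuous and $H(0)\leq\eps$, we obtain $H\leq4(C'_\eta+1)\eps$ for all small $\eps$. Together with (\ref{conv}), this proves $w$-stability. \qed

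\section*{Appendix}

Let $h<\pi/2$, and let $\Gamma_t$ be the heat kernel on $\R$. We estimate the fundamental solution
$$S(t)=\sum_{0\leq k<t/h}\frac{(kh-t)^k}{k!}\,\Gamma_{t-kh}$$
of $p_t=p_{xx}-p(t-h,x)$. Clearly, $\|S(t)\|_{L^1}$ is bounded for $t\leq1$. The Fourier transform $X(t,\xi)$ of $S(t)$ solves $X'=-\xi^2X-X(t-h)$, with $X(0)=1$ and $X=0$ for $t<0$.

A root of $z+\xi^2+e^{-zh}=0$ with $\Re z\geq0$ would satisfy $|\Im z|\leq1$. Then $\Re e^{-zh}>0$, which is impossible. Hence $|X|\leq Ce^{-\delta t}$ uniformly on the compact set $\xi^2\leq2$, for some $\delta>0$. We may assume that $\delta+e^{\delta h}\leq2$. For $\xi^2\geq2$, comparison then gives $|X|\leq e^{-\delta t}$, and variation of constants improves this to $|X|\leq e^{-\xi^2t}+C\xi^{-2}e^{-\delta t}$. Thus, for all $\xi$,
$$|X(t,\xi)|\leq Ce^{-\delta t}\left(e^{-\xi^2t/2}+(1+\xi^2)^{-1}\right).$$
Since $X_\xi(t)=-2\xi\int_0^tX(t-\tau)X(\tau)d\tau$, the same bound, multiplied by $C|\xi|t$, holds for $X_\xi$. By the Cauchy-Schwarz inequality and Plancherel's theorem,
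$$\|S(t)\|_{L^1}\leq C\|X(t,\cdot)\|_{H^1}\leq Cte^{-\delta t},\qquad t\geq1.$$

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surveys in Differential Geometry, vol. 19, International Press, 2015.

\bibitem{BS} R. Benguria and A. Solar, \emph{An iterative estimation for disturbances of semi-wavefronts to the delayed Fisher-KPP equation}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2495--2501.

\bibitem{BJ} J. B. van den Berg and J. Jaquette, \emph{A proof of Wright's conjecture}, J. Differential Equations \textbf{264} (2018), 7412--7462.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, \emph{The Bramson delay in the non-local Fisher-KPP equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 51--77.

\bibitem{Br} M. Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. \textbf{44} (1983), no. 285.

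\bibitem{DN} A. Ducrot and G. Nadin, \emph{Asymptotic behaviour of travelling waves for the delayed Fisher-KPP equation}, J. Differential Equations \textbf{256} (2014), 3115--3140.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{A short proof of the logarithmic Bramson correction in Fisher-KPP equations}, Netw. Heterog. Media \textbf{8} (2013), 275--289.

\bibitem{HT14} K. Has\'ik and S. Trofimchuk, \emph{Slowly oscillating wavefronts of the KPP-Fisher delayed equation}, Discrete Contin. Dyn. Syst. \textbf{34} (2014); arXiv:1206.0484.

\bibitem{HT15} K. Has\'ik and S. Trofimchuk, \emph{An extension of Wright's 3/2-theorem for the KPP-Fisher delayed equation}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1302.1132.

\bibitem{MZZ} M. Mei, K. Zhang and Q. Zhang, \emph{Global stability of critical traveling waves with oscillations for time-delayed reaction-diffusion equations}, Int. J. Numer. Anal. Model. \textbf{16} (2019), 375--397.

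\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{Convergence to a single wave in the Fisher-KPP equation}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 629--646.

\bibitem{So} A. Solar, \emph{Stability of semi-wavefronts for delayed reaction-diffusion equations}, arXiv:1704.03011.

\bibitem{ST16} A. Solar and S. Trofimchuk, \emph{Speed selection and stability of wavefronts for delayed monostable reaction-diffusion equations}, J. Dynam. Differential Equations \textbf{28} (2016); arXiv:1412.3129.

\bibitem{ST19} A. Solar and S. Trofimchuk, \emph{A simple approach to the wave uniqueness problem}, J. Differential Equations \textbf{266} (2019); arXiv:1808.04857.

\bibitem{ST} A. Solar and S. Trofimchuk, \emph{Wavefront's stability with asymptotic phase in the delayed monostable equations}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4349--4358; arXiv:2107.11938.

\end{thebibliography}

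\end{document}
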